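\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wto}{\rightharpoonup}

\title{\Large\bf Random Attractors for Critical Stochastic Wave Equations on $\R^3$ without Tail Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's theorem that the damped wave equation on $\R^3$, with additive white noise and a nonlinearity of up to cubic growth, has a unique tempered random attractor in $H^1(\R^3)\times L^2(\R^3)$. Taken together, the nonlinear terms of the energy equation have an integrable lower bound that does not depend on the solution. This one inequality gives the absorbing set and, through Fatou's lemma, the pullback asymptotic compactness. No tail estimates are needed, and the coercivity assumption on the potential is weakened to a lower bound.
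\end{abstract}

{\bf Key words.} Random attractor, stochastic wave equation, energy equation, lower semicontinuity.

{\bf MSC 2020.} 37L55; Secondary: 60H15, 35B41.

\section{Introduction}

We consider the stochastic wave equation
\begin{equation}\label{eq}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)=g(x)+h(x)\frac{dw}{dt},
\qquad x\in\R^3,\quad t>\tau,
\end{equation}
with $(u,u_t)$ prescribed in $H^1(\R^3)\times L^2(\R^3)$ at time $\tau$. Here $\alpha,\lambda>0$, $g\in L^2(\R^3)$, $h\in H^1(\R^3)$, and $w$ is a two-sided real Wiener process. The function $f$ may grow like $|u|^3$, the critical rate. Wang \cite{wan11} proved that \eqref{eq} has a unique tempered random attractor. Our purpose is to prove this theorem more simply.

Attractors of deterministic wave equations with critical growth were constructed in \cite{ach,bal} for bounded domains and in \cite{fei,pri} for unbounded ones. Random attractors go back to \cite{cra,fla}. For \eqref{eq} the main step is asymptotic compactness, and there are two obstacles: (i) the map $u\mapsto f(\cdot,u)$ need not be compact from $H^1$ to $L^2$, even on a ball; (ii) no Sobolev embedding of $H^1(\R^3)$ is compact. The proof in \cite{wan11} meets (i) with Ball's energy equation method \cite{bal}. It meets (ii) with the technique of \cite{wan99}: a second energy estimate, containing a cut-off function, shows that solutions are uniformly small for large $|x|$. Each nonlinear term of the energy equation is then split into an inner and an outer part and shown to converge. Tail estimates are also used in later work on the whole space, for instance by Li and You \cite{liy} for stochastic equations and by Liu, Meng and Sun \cite{lms} for deterministic sub-quintic ones.

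We show that for \eqref{eq} the energy equation suffices by itself. The nonlinear terms need not be shown to converge, because only the lower semicontinuity of their sum matters. If $F$ is the primitive of $f$ and $r$ is the current value of the Wiener path, the density of that sum is
\[
f(x,u)\bigl(\delta u-rh(x)\bigr)-\sigma F(x,u),
\]
where $\delta$ and $\sigma$ are positive parameters. For small $\sigma$ this expression is bounded below, uniformly in $u$, by an {\it integrable} function of $x$. Hence Fatou's lemma applies on all of $\R^3$ and removes both obstacles at once. The same lower bound yields global existence and the absorbing set, so the whole proof contains one energy computation. It also requires less of $F$ than \cite{wan11} does; see \eqref{f3}.

The tools are known. The change of variables, the energy functional and the reduction to an abstract existence criterion follow \cite{wan11}. Comparing the energy equations of a sequence and of its weak limit is Ball's idea, and its abstract form in Moise, Rosa and X.~Wang \cite{mrw} already admits a lower semicontinuous dissipation term. For fluid equations on unbounded domains the method has been used without tail estimates, also in the presence of noise \cite{ros,brz,kin}. For wave equations on {\it bounded} domains, Fatou's lemma is applied to the nonlinear terms by Kalantarov, Savostianov and Zelik \cite{ksz}; see also \cite[Lemma 4.3]{lmhz} and \cite{las}. What we add is the observation that, with the noise term included in the density above, this device also replaces the tail estimates for \eqref{eq}.

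Section 2 states the abstract criterion, which is the only result we quote beyond textbook analysis. Section 3 constructs the random dynamical system. Section 4 contains the lower bound and the energy equation. Section 5 proves asymptotic compactness and the main result, Theorem \ref{main}.

Function spaces are over $\R^3$ unless indicated. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, and $\wto$ for weak convergence. The letter $c$ stands for positive constants that depend only on the data of the equation and on the parameter $\delta$ fixed in Section 3.

\section{Preliminaries}

We fix the terminology, which is that of \cite{bll,fla,wan11}. Let $X$ be a separable Hilbert space, and let $(\theta_t)_{t\in\R}$ be a measurable, measure preserving flow on a probability space $(\Omega,\mathcal F,P)$.

\begin{defn}
A continuous random dynamical system on $X$ is a measurable map $\Phi:\R^+\times\Omega\times X\to X$, continuous in its last argument, such that $\Phi(0,\omega,\cdot)$ is the identity and
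\[
\Phi(t+s,\omega,\cdot)=\Phi(t,\theta_s\omega,\cdot)\circ\Phi(s,\omega,\cdot),\qquad t,s\ge0.
\]
\end{defn}

\begin{defn}
Put $\|C\|_X=\sup_{\zeta\in C}\|\zeta\|_X$ for $C\subseteq X$. A bounded random set $B=\{B(\omega)\}_{\omega\in\Omega}$ is tempered if, almost surely, $e^{-\beta t}\|B(\theta_{-t}\omega)\|_X\to0$ as $t\to\infty$ for all $\beta>0$. The collection of tempered random sets is denoted by $\D$.
\end{defn}

\begin{defn}
In (i)--(iii), each condition is required for every $B\in\D$ and almost every $\omega$.

(i) A set $K\in\D$ is absorbing if $\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))\subseteq K(\omega)$ for all large $t$.

(ii) $\Phi$ is $\D$-pullback asymptotically compact if $\Phi(t_n,\theta_{-t_n}\omega,\zeta_n)$ has a convergent subsequence whenever $t_n\to\infty$ and $\zeta_n\in B(\theta_{-t_n}\omega)$.

(iii) A set $\mathcal A\in\D$ is a $\D$-random attractor if $\mathcal A(\omega)$ is compact, $\operatorname{dist}(\zeta,\mathcal A(\cdot))$ is measurable for the completion of $\mathcal F$ for each $\zeta\in X$, $\Phi(t,\omega,\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ for $t\ge0$, and
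\[
\lim_{t\to\infty}\ \sup_{\zeta\in B(\theta_{-t}\omega)}
\operatorname{dist}\bigl(\Phi(t,\theta_{-t}\omega,\zeta),\mathcal A(\omega)\bigr)=0.
\]
\end{defn}

We use the standard existence criterion of \cite{bll,fla}; see also \cite{wan12}.

\begin{prop}\label{criterion}
If a continuous random dynamical system $\Phi$ has a closed absorbing random set $K\in\D$ and is $\D$-pullback asymptotically compact, then it has a $\D$-random attractor, unique up to null sets, namely
\[
\mathcal A(\omega)=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}\Phi(t,\theta_{-t}\omega,K(\theta_{-t}\omega))}.
\]
\end{prop}

\section{Random Dynamical Systems}

In this section we solve \eqref{eq} path by path and show that weak limits of solutions are solutions. Let $f(x,u)$ be measurable in $x$ and differentiable in $u$, and put $F(x,u)=\int_0^uf(x,s)\,ds$. We assume that, for some $1\le\gamma\le3$ and $c_1,c_2,c_3>0$, and for all $x\in\R^3$ and $u\in\R$,
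\begin{align}
|f(x,u)|&\le c_1|u|^\gamma+\phi_1(x), & \phi_1&\in L^2,\label{f1}\\
f(x,u)u-c_2F(x,u)&\ge\phi_2(x), & \phi_2&\in L^1,\label{f2}\\
F(x,u)&\ge-\phi_3(x), & \phi_3&\in L^1,\label{f3}\\
|f_u(x,u)|&\le c_3|u|^{\gamma-1}+\phi_4(x), & \phi_4&\in H^1.\label{f4}
\end{align}
These are the hypotheses of \cite{wan11}, except that \eqref{f3} replaces the stronger condition $F\ge c|u|^{\gamma+1}-\phi_3$. They remain in force for the rest of the paper, together with $g\in L^2$ and $h\in H^1$. For a function $u$ we abbreviate $f(\cdot,u(\cdot))$ to $f(u)$.

Rellich's theorem on balls enters only through the following consequence:
\begin{equation}\label{ae}
\text{if $u_n\wto u$ in $H^1$, then a subsequence converges to $u$ a.e.\ in $\R^3$.}
\end{equation}

\begin{lem}\label{nem}
The map $f:H^1\to L^2$ is Lipschitz on bounded sets, and $u_n\wto u$ in $H^1$ implies $f(u_n)\wto f(u)$ in $L^2$.
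\end{lem}

\begin{proof}
By \eqref{f1}, $f(0)\in L^2$. By \eqref{f4}, the bound $|u|^{\gamma-1}\le1+u^2$ and H\"older's inequality,
\[
\|f(u)-f(\tilde u)\|\le c\|u-\tilde u\|
+c\bigl(\|u\|_6^2+\|\tilde u\|_6^2+\|\phi_4\|_3\bigr)\|u-\tilde u\|_6 .
\]
The first claim follows, since $H^1\hookrightarrow L^p$ for $2\le p\le6$. A bounded sequence in $L^2$ that converges a.e.\ converges weakly to the same limit. So \eqref{ae}, applied to each subsequence, gives the second claim.
\end{proof}

Let $\Omega$ be the set of $\omega\in C(\R,\R)$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$. It has full Wiener measure $P$ and is invariant under the shifts $\theta_s\omega=\omega(\cdot+s)-\omega(s)$. We give it the topology of locally uniform convergence and the Borel $\sigma$-algebra $\mathcal F$.

Fix any $\delta>0$ for which
\[
a=\alpha-\delta>0,\qquad \mu=\lambda+\delta^2-\alpha\delta>0.
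\]
With $z=u_t+\delta u$ and $v=z-\omega(t)h$, equation \eqref{eq} becomes
\begin{equation}\label{sys}
u_t=(v+\omega(t)h)-\delta u,\qquad
v_t=\Delta u-\mu u-a(v+\omega(t)h)-f(u)+g .
\end{equation}
We equip $V=H^1$ and $X=H^1\times L^2$ with the equivalent Hilbert norms
\[
\|u\|_V^2=\|\nabla u\|^2+\mu\|u\|^2,\qquad \|(u,v)\|_X^2=\|u\|_V^2+\|v\|^2 .
\]
For $y=(u,v)$, system \eqref{sys} reads $y'=Ay+N(\omega(t),y)$, where
\[
Ay=(v,\ \Delta u-\mu u),\qquad N(r,y)=\bigl(rh-\delta u,\ g-a(v+rh)-f(u)\bigr).
\]
By Lemma \ref{nem}, $N:\R\times X\to X$ is Lipschitz on bounded sets and weakly sequentially continuous.

A {\it solution} on an interval $I$ is a function $y\in C(I,X)$ that satisfies \eqref{sys} in the sense of distributions; it then lies in $C^1(I,L^2\times H^{-1})$. The operator $A$ generates the Klein--Gordon group $S(t)$. This group is unitary on $X$ and extends to $L^2\times H^{-1}$, where its generator has domain $X$. By the product rule, $y\in C(I,X)$ is therefore a solution if and only if $\eta(t)=S(-t)y(t)$ satisfies
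\begin{equation}\label{duh}
\eta(t)=\eta(s)+\int_s^tS(-\xi)N(\omega(\xi),y(\xi))\,d\xi,\qquad s,t\in I .
\end{equation}
In particular $\eta\in C^1(I,X)$.

\begin{lem}\label{weak}
Fix $\omega\in\Omega$ and $s<0$, and let $y_n$ be solutions that are bounded in $C([s,0],X)$. Then there are a subsequence and a solution $y$ such that $y_n(t)\wto y(t)$ in $X$ for every $t\in[s,0]$.
\end{lem}

\begin{proof}
By \eqref{duh}, the functions $\eta_n(t)=S(-t)y_n(t)$ are bounded in the Hilbert space $H^1(s,0;X)$, so a subsequence has a weak limit $\eta$. This space embeds continuously in $C([s,0],X)$. Hence $y(t)=S(t)\eta(t)$ is continuous and $y_n(t)\wto y(t)$ for every $t$. It follows that $N(\omega(t),y_n(t))\wto N(\omega(t),y(t))$, with a uniform bound. Pairing \eqref{duh} for $y_n$ with a fixed vector of $X$ and using dominated convergence, we obtain \eqref{duh} for $y$.
\end{proof}

Equation \eqref{duh} is an ordinary differential equation for $\eta$ in $X$. As in Segal \cite{seg}, Picard iteration gives, for each $\tau\in\R$ and $\zeta\in X$, a unique local solution $y(t,\tau,\omega,\zeta)$ equal to $\zeta$ at $t=\tau$, and it can be continued as long as it stays bounded. Lemma \ref{energy} below, whose proof applies to local solutions, bounds it on bounded forward time intervals. Thus it exists for all $t\ge\tau$. By the same bound and Gronwall's inequality, it is jointly continuous in $(t,\omega,\zeta)$.

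Returning to the variables $(u,z)$, we define the continuous, hence measurable, map
\begin{equation}\label{rds}
\Phi(t,\omega,\zeta)=y(t,0,\omega,\zeta)+(0,\omega(t)h).
\end{equation}
The right-hand sides of \eqref{sys} contain $v$ and $\omega$ only through $v+\omega(t)h$. So if $y$ is a solution for the path $\omega$, then $y(\cdot+s)+(0,\omega(s)h)$ is a solution for the path $\theta_s\omega$. By uniqueness, $\Phi$ is a continuous random dynamical system on $X$, and
\begin{equation}\label{shift}
\Phi(t,\theta_{-t}\omega,\zeta)=y\bigl(0,-t,\omega,\zeta-(0,\omega(-t)h)\bigr).
\end{equation}

\section{Uniform Estimates}

We now derive the energy equation and the bounds that follow from it. Put
\[
\sigma=\min\{a,\ \delta,\ \delta c_2/2\}.
\]
The energy of $y=(u,v)\in X$ is
\[
E(y)=\frac12\|y\|_X^2+J(u),\qquad J(u)=\int_{\R^3}\bigl(F(x,u)+\phi_3\bigr)\,dx .
\]
By \eqref{f1} we have $|F|\le c_1|u|^{\gamma+1}+\phi_1|u|$. Together with \eqref{f3}, this gives
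\begin{equation}\label{Ebound}
\frac12\|y\|_X^2\le E(y)\le c\bigl(1+\|y\|_X^4\bigr).
\end{equation}
For $r\in\R$, the dissipation term is
\[
G(r,y)=Q(r,y)+\int_{\R^3}p(x,r,u(x))\,dx,
\]
where
\begin{align*}
Q(r,y)&=\Bigl(\delta-\frac\sigma2\Bigr)\|u\|_V^2+\Bigl(a-\frac\sigma2\Bigr)\|v\|^2-r(h,u)_V-(g-arh,v),\\
p(x,r,u)&=f(x,u)\bigl(\delta u-rh(x)\bigr)-\sigma\bigl(F(x,u)+\phi_3(x)\bigr).
\end{align*}
The next lemma takes the place of the tail estimates.

\begin{lem}\label{key}
There is a constant $c_0>0$ such that
\begin{equation}\label{Gbound}
G(r,y)\ge-c_0(1+r^4)\qquad\text{for all } r\in\R,\ y\in X.
\end{equation}
Moreover, $J$ and $G(r,\cdot)$ are weakly sequentially lower semicontinuous on $V$ and $X$, respectively.
\end{lem}

\begin{proof}
We first bound $p$ pointwise. Let $\psi=|\phi_2|+c_2|\phi_3|\in L^1$. By \eqref{f2} and \eqref{f3},
\begin{equation}\label{sign}
fu+\psi\ge c_2(F+\phi_3)\ge0,
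\end{equation}
and so $|fu|\le fu+2\psi$. If $|rh|\le\frac\delta2|u|$, then $|rhf|\le\frac\delta2|fu|$. Otherwise $|u|<\frac2\delta|rh|$, and \eqref{f1} gives $|f|\le c|rh|^\gamma+\phi_1$. In both cases
\[
|rhf|\le\frac\delta2(fu+2\psi)+c|rh|^{\gamma+1}+\phi_1|rh| .
\]
Since $\sigma\le\delta c_2/2$, \eqref{sign} also gives $\sigma(F+\phi_3)\le\frac\delta2(fu+\psi)$. Subtracting these two bounds from $\delta fu$, we find
\begin{equation}\label{point}
p(x,r,u)\ge-m_r(x),\qquad m_r=\frac{3\delta}2\psi+c|rh|^{\gamma+1}+\phi_1|rh| .
\end{equation}
The function $m_r$ does not depend on $u$, and $\|m_r\|_1\le c(1+r^4)$ because $h\in L^2\cap L^{\gamma+1}$. Completing squares gives $Q(r,y)\ge-c(1+r^2)$, and \eqref{Gbound} follows.

The functional $Q(r,\cdot)$ is convex and continuous, hence weakly lower semicontinuous. Now let $u_n\wto u$ in $V$. Choose a subsequence along which $\int p(x,r,u_n)\,dx$ tends to its lower limit and, by \eqref{ae}, $u_n\to u$ a.e. Since $p$ is continuous in $u$, Fatou's lemma for the nonnegative functions $p(x,r,u_n)+m_r$ yields
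\[
\int_{\R^3}p(x,r,u)\,dx\le\liminf_{n\to\infty}\int_{\R^3}p(x,r,u_n)\,dx .
\]
This proves the claim for $G(r,\cdot)$. The same argument applies to $J$, whose integrand is nonnegative.
\end{proof}

For $\omega\in\Omega$ and $t\in\R$, set
\[
R(t,\omega)=c_0\int_{-\infty}^te^{\sigma\xi}\bigl(1+\omega(\xi)^4\bigr)\,d\xi .
\]
The integral converges because $\omega$ grows at most linearly. In particular, $R(t,\omega)\to0$ as $t\to-\infty$.

\begin{lem}\label{energy}
Let $\omega\in\Omega$. Every solution $y$ on an interval $[s,t]$ satisfies
\begin{equation}\label{ee}
e^{\sigma t}E(y(t))+\int_s^te^{\sigma\xi}G(\omega(\xi),y(\xi))\,d\xi=e^{\sigma s}E(y(s)),
\end{equation}
and consequently
\begin{equation}\label{est}
e^{\sigma t}E(y(t))\le e^{\sigma s}E(y(s))+R(t,\omega).
\end{equation}
\end{lem}

\begin{proof}
Write $r=\omega(t)$. Since $S(t)$ is unitary and $\eta\in C^1$, \eqref{duh} gives
\[
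\frac12\frac d{dt}\|y\|_X^2=(\eta',\eta)_X=(N(r,y),y)_X
=r(h,u)_V-\delta\|u\|_V^2+(g-arh,v)-a\|v\|^2-(f(u),v).
\]
Next, with $b=u(t+\epsilon)-u(t)$,
\[
J(u(t+\epsilon))-J(u(t))=\int_0^1\bigl(f(u(t)+\rho b),b\bigr)\,d\rho .
\]
As $\epsilon\to0$, we have $b\to0$ in $H^1$ and $b/\epsilon\to u_t$ in $L^2$. Hence Lemma \ref{nem} and \eqref{sys} give
\[
\frac d{dt}J(u)=(f(u),u_t)=(f(u),v)-(f(u),\delta u-rh).
\]
Both derivatives are continuous in $t$. Adding them, we obtain $\frac d{dt}E(y)+\sigma E(y)+G(\omega(t),y)=0$, which integrates to \eqref{ee}. Estimate \eqref{est} follows from \eqref{ee} and \eqref{Gbound}.
\end{proof}

\section{Random Attractors}

It remains to verify the two hypotheses of Proposition \ref{criterion}. Let $B\in\D$, and fix $\omega$ in the set of full measure on which the temperedness condition for $B$ holds. Let $\tau\le0$ and $\zeta\in B(\theta_\tau\omega)$, and let $y$ be the solution with $y(\tau)=\zeta-(0,\omega(\tau)h)$. By \eqref{Ebound} and \eqref{est},
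\begin{equation}\label{pull}
\frac12e^{\sigma t}\|y(t)\|_X^2\le e^{\sigma t}E(y(t))\le\varepsilon(\tau)+R(t,\omega),\qquad t\ge\tau,
\end{equation}
where
\[
\varepsilon(\tau)=ce^{\sigma\tau}\bigl(1+\|B(\theta_\tau\omega)\|_X^4+\omega(\tau)^4\bigr)\to0
\qquad\text{as }\tau\to-\infty .
\]
Taking $t=0$ and using \eqref{shift}, we see that the closed random ball
\begin{equation}\label{ball}
K(\omega)=\bigl\{\zeta\in X:\ \|\zeta\|_X^2\le2+2R(0,\omega)\bigr\}
\end{equation}
absorbs $B$. For $t\ge0$ we have $|\theta_{-t}\omega(\xi)|\le C_\omega(1+t+|\xi|)$, so $R(0,\theta_{-t}\omega)=O(t^4)$ as $t\to\infty$. Thus $K\in\D$.

\begin{lem}\label{compact}
The random dynamical system $\Phi$ is $\D$-pullback asymptotically compact in $X$.
\end{lem}

\begin{proof}
With $B$ and $\omega$ as above, let $t_n\to\infty$ and $\zeta_n\in B(\theta_{-t_n}\omega)$. By \eqref{shift}, $\Phi(t_n,\theta_{-t_n}\omega,\zeta_n)=y_n(0)$, where $y_n$ is a solution that satisfies \eqref{pull} with $\tau=-t_n$. In particular $y_n(0)$ is bounded. Passing to a subsequence, we may assume that
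\[
y_n(0)\wto\tilde y,\qquad \frac12\|y_n(0)-\tilde y\|_X^2\to\ell .
\]
We must show that $\ell=0$. Since $\frac12\|y_n(0)\|_X^2\to\ell+\frac12\|\tilde y\|_X^2$, the lower semicontinuity of $J$ gives
\begin{equation}\label{one}
\ell+E(\tilde y)\le\liminf_{n\to\infty}E(y_n(0)).
\end{equation}

Fix $s<0$. By \eqref{pull}, the solutions $y_n$ with $n$ large are uniformly bounded on $[s,0]$. Lemma \ref{weak} gives a further subsequence and a solution $y$ with $y_n(\xi)\wto y(\xi)$ for all $\xi\in[s,0]$. Then $y(0)=\tilde y$, and \eqref{one} still holds with the same $\ell$. By Lemma \ref{key} and Fatou's lemma in $\xi$, which applies because of \eqref{Gbound},
\begin{equation}\label{two}
\int_s^0e^{\sigma\xi}G(\omega(\xi),y(\xi))\,d\xi
\le\liminf_{n\to\infty}\int_s^0e^{\sigma\xi}G(\omega(\xi),y_n(\xi))\,d\xi .
\end{equation}
Add \eqref{one} and \eqref{two}, and apply the energy equation \eqref{ee} on $[s,0]$, to $y$ on the left and to $y_n$ on the right. With \eqref{pull}, this yields
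\[
\ell+e^{\sigma s}E(y(s))\le\liminf_{n\to\infty}e^{\sigma s}E(y_n(s))\le R(s,\omega).
\]
As $E\ge0$, we conclude that $\ell\le R(s,\omega)$ for every $s<0$. Letting $s\to-\infty$ gives $\ell=0$.
\end{proof}

We arrive at the main result, which contains the theorem of \cite{wan11}.

\begin{thm}\label{main}
Let $\alpha,\lambda>0$, $g\in L^2(\R^3)$ and $h\in H^1(\R^3)$, and let $f$ satisfy \eqref{f1}--\eqref{f4} with $1\le\gamma\le3$. Then the system $\Phi$ generated by \eqref{eq} through \eqref{rds} has a unique $\D$-random attractor in $H^1(\R^3)\times L^2(\R^3)$.
\end{thm}

\begin{proof}
The ball \eqref{ball} is a closed absorbing random set in $\D$, and Lemma \ref{compact} supplies the asymptotic compactness. Proposition \ref{criterion} now applies.
\end{proof}

\end{document}
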